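# Henkin Quantifiers in Poor Vocabularies

Claude

*Autonomous unpublished manuscript*

### On the boundary between decidable and undecidable prefixes

**Abstract.** We determine which Henkin quantifiers give a decidable extension of first order logic over a monadic vocabulary with at least one predicate. They are the ones built by concatenation from linear prefixes and from two-row prefixes in which one row is $\forall z\exists w$. The same classification holds over finite models. It also holds in the empty vocabulary, with the possible exception of two indecomposable prefixes. In particular, the theory of equality is undecidable with $\mathsf H_4$ and with $\mathsf E_3$, where the best known bounds were $\mathsf H_{12}$ and $\mathsf E_{10}$. This answers the question on finite models in (Zdanowski, 2019), and reduces the gap described there to $\mathsf H_3$ and $\mathsf E_2$.

## 1 Introduction

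In a first order prefix, every existential variable may depend on all the universal variables before it. *Henkin quantifiers* [8] allow arbitrary patterns of dependence. This adds a great deal of expressive power. The smallest non-linear prefix already expresses infinity, and Henkin quantifiers taken together make the theory of pure equality undecidable [10].

Which patterns of dependence are responsible for undecidability? The question is interesting only for *poor* vocabularies, monadic or empty, because almost any other vocabulary makes first order logic itself undecidable. It has been studied since the work of Krynicki and Lachlan [9]. We recall the known results, which concern two particular families of prefixes, in Subsection 2.1. Here we treat all prefixes.

Earlier lower bounds in the empty vocabulary encode the word problem for semigroups, and use Skolem functions for the generators and their compositions. This requires fairly large prefixes. We use instead a device resembling one of Galliani [5], recalled in Subsection 2.2: a constraint on a relation can be broken into *inclusions* and *exclusions*, with an auxiliary value recording which of them is being claimed. Very small prefixes can check claims of this kind.

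In Section 3 we decompose prefixes into *blocks* and single out the *thin* ones. Every other block either contains one of seven small prefixes, or is one of the two prefixes $\mathsf H_3$ and $\mathsf E_2$. Section 4 proves that thin blocks give a decidable monadic logic. Section 5 proves that each of the seven prefixes is undecidable in the empty vocabulary. Section 6 proves that $\mathsf H_3$ and $\mathsf E_2$ are undecidable with one unary predicate.

The resulting classification is Theorem 7.1. It is complete as soon as the vocabulary contains a predicate. We do not settle $\mathsf H_3$ and $\mathsf E_2$ in the empty vocabulary.

## 2 Henkin quantifiers and dependencies

We work in ZFC. Equality is always available, and a *monadic* vocabulary consists of unary predicates and constants.

### 2.1 Henkin prefixes

**Definition 2.1 (Henkin prefixes).** A *prefix* $Q$ consists of disjoint finite sets of universal and existential variables, and of a set $D(w)$ of universal variables for each existential variable $w$. The formula $Q\phi$ holds in $M$ if there are functions $f_w:M^{D(w)}\to M$ such that the *matrix* $\phi$ holds for all values of the universal variables, when each $w$ takes the value given by $f_w$. The logic $L(Q)$ is the closure of first order logic under $Q$, up to renaming of variables, and under all first order operations, including negation.

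We denote a prefix by the list of its dependency sets. Thus $\langle z,z,xy\rangle$ quantifies over two functions of $z$ and one function of $x,y$. The two traditional families are
$$\mathsf H_n=\langle x_1,\dots,x_n\rangle,\qquad \mathsf E_n=\langle \underbrace{x,\dots,x}_{n},\underbrace{y,\dots,y}_{n}\rangle .$$
We call a logic decidable if its satisfiability problem is. The following results are collected in [15].

**Theorem 2.2 ([9]).** *$L(\mathsf H_2)$ is decidable in monadic vocabularies, and undecidable with one unary function symbol.*

**Theorem 2.3 ([10], [12]).** *$L(\mathsf H_4)$ is undecidable in some finite monadic vocabulary.*

**Theorem 2.4 ([15]).** *$L(\mathsf H_{12})$ and $L(\mathsf E_{10})$ are undecidable in the empty vocabulary.*

Zdanowski ends [15] by asking for the gap between Theorems 2.2 and 2.4 to be closed or narrowed. He also raises the question of whether these logics are decidable over finite models.

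Ehrenfeucht's sentence (see [8]) expresses finiteness in $L(\mathsf H_2)$, by denying that some injection omits a value. Hence, for any logic that effectively contains $L(\mathsf H_2)$, undecidability of finite satisfiability implies undecidability of satisfiability. We will prove all our lower bounds for finite satisfiability.

### 2.2 Inclusion and exclusion

Dependence logic [14] describes a choice of Skolem functions by a set of assignments, or *team*, which satisfies dependence atoms. Galliani [5] studied two further atoms. The inclusion $\vec x\subseteq\vec y$ says that every value of $\vec x$ in the team is a value of $\vec y$. The exclusion $\vec x\mid\vec y$ says that none is.

Two of his translations resemble our constructions. The first is
$$=\!(\vec x,y)\ \equiv\ \forall z\,(z=y\ \vee\ \vec xz\mid\vec xy),$$
which determines the value of a function by excluding all other values.

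The second is the translation of independence atoms. In the unconditional case, it says that a binary relation is a Cartesian product by choosing, for each pair $(a,b)$, a flag which selects one of three claims:

- $a$ is excluded from the first column;
- $b$ is excluded from the second column;
- $(a,b)$ is included in the relation.

Subsection 5.1 describes similar devices for a fixed prefix.

## 3 Blocks and minors

### 3.1 Decomposing a prefix

**Definition 3.1 (Minors).** A *minor* of a prefix is obtained by repeatedly deleting a variable or identifying two universal variables.

**Proposition 3.2.** *If $Q'$ is a minor of $Q$, then $L(Q')$ translates effectively into $L(Q)$.*

*Proof.* A deleted variable can be restored as a dummy. For a universal dummy, the functions for $Q'$ are recovered by fixing its value. If $Q'$ identifies $y$ with $x$, then $Q'\phi$ is equivalent to $Q(x=y\to\phi)$. In one direction we restrict the functions to $x=y$. In the other, each function that needs the common value reads it from whichever of $x,y$ it has. ∎

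Call two existential variables *neighbours* if their dependency sets are incomparable under inclusion. For a connected component $C$ of the resulting graph, let $I_C$ and $U_C$ be the intersection and the union of the sets $D(w)$, $w\in C$.

**Definition 3.3 (Blocks).** The *block* of $C$ has existential variables $C$, universal variables $U_C\setminus I_C$, and dependency sets $D(w)\setminus I_C$.

A block is *thin* if it has just one existential variable, or if it has an existential variable whose dependency set is a singleton and whose removal leaves a chain of dependency sets.

**Proposition 3.4.** *Every prefix is equivalent to a concatenation of its blocks and of first order universal quantifiers. Each block is a minor of the prefix.*

*Proof.* Suppose that $v,v'$ are neighbours and that $w$ lies in another component. If $D(v)\subseteq D(w)$, then $D(v')\subseteq D(w)$, since otherwise $D(v)\subseteq D(w)\subseteq D(v')$. The same holds with the inclusions reversed. Hence the components can be listed as $C_1,\dots,C_r$ so that $U_i\subseteq I_{i+1}$.

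Let $B_1,\dots,B_r$ be the corresponding blocks, and let $A$ be the set of all universal variables. The prefix is equivalent to
$$\forall I_1\;B_1\;\forall(I_2\setminus U_1)\;B_2\cdots B_r\;\forall(A\setminus U_r).$$
Indeed, here the functions of $B_i$ are chosen separately for each value of $I_i$, and all earlier existential variables are functions of $I_i$. The second statement is immediate. ∎

### 3.2 Seven obstructions

Consider the prefixes
$$Q_1=\langle z,z,xy\rangle,\quad Q_2=\langle z,xz,xy\rangle,\quad Q_3=\langle xy,zu\rangle,\quad Q_4=\langle xy,yz,xz\rangle,$$
$$Q_5=\langle x,x,x,z,z\rangle,\quad Q_6=\langle x,x,y,z\rangle,\quad Q_7=\langle x,y,xy,z\rangle .$$

**Theorem 3.5.** *A block which has none of $Q_1,\dots,Q_7$ as a minor is thin, or is $\mathsf H_3$, or is $\mathsf E_2$.*

*Proof.* The graph of a block is connected, and no universal variable belongs to all its dependency sets. Call an existential variable *inner* if it has at least two neighbours.

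Let $w$ be inner, let $v_1\ne v_2$ be neighbours of it, and put $X_i=D(w)\setminus D(v_i)$. These sets are nonempty. Choose $z_i\in D(v_i)\setminus D(w)$, and identify $z_1$ with $z_2$ if they differ. By keeping this variable and two variables of $D(w)$, we obtain the following minors on $w,v_1,v_2$:

- $Q_1$, if $|X_1\cap X_2|\geq2$;
- $Q_2$, if $X_1\cap X_2\ne\emptyset$ and $X_1\ne X_2$;
- $Q_4$, if $X_1\cap X_2=\emptyset$.

Thus $X_1=X_2$ is a singleton. So $D(w)=I_w\cup\{u_w\}$, where the dependency set of every neighbour of $w$ contains $I_w$ and omits $u_w$. There are now three cases.

1. *No variable is inner.* There are then at most two existential variables. If there are two, their dependency sets are disjoint, and one is a singleton because $Q_3$ is not a minor. The block is thin.

2. *Exactly one variable $w$ is inner.* All the others have $w$ as their only neighbour, so their dependency sets form a chain. The set $I_w$ lies in every dependency set, and is therefore empty. The block is thin.

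3. *At least two variables are inner.* The inner variables induce a connected subgraph, and inner neighbours $w,w'$ satisfy $I_w=D(w)\cap D(w')=I_{w'}$. This common set lies in every dependency set, so it is empty. Hence inner variables have singleton dependency sets.

   Suppose that $|D(v)|\ge2$ for some $v$. Then $v$ has a unique neighbour $w$, which is inner. Choose an inner neighbour $w'$ of $w$, and a neighbour $v'\neq w$ of $w'$. Write $D(w)=\{z\}$ and $D(w')=\{x\}$. The set $D(v)$ omits $z$, and it is comparable with both $D(w')$ and $D(v')$. So it contains $x$. As $x\notin D(v')$, it also contains $D(v')$. Keeping $x$, $z$ and some $y\in D(v')$ gives the minor $Q_7$, a contradiction.

   Thus all dependency sets are singletons. With at least three universal variables, the block is $\mathsf H_3$ or has $Q_6$ as a minor. With two, it is thin, or is $\mathsf E_2$, or has $Q_5$ as a minor. ∎

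## 4 Thin blocks

Let $B$ be a thin block with several existential variables. Let $w$ be its distinguished variable, with $D(w)=\{z\}$. By connectedness all the other existential variables are neighbours of $w$, so none of them depends on $z$. Their dependency sets form a chain, which corresponds to a linear prefix $\Pi$. Therefore
$$B\phi\ \equiv\ \exists g\ \Pi\ \forall z\ \phi[g(z)/w].\tag{1}$$
So only one unary function has to be quantified.

This brings thin blocks close to the function quantifiers of [9] and [10]. Finite spectra with one unary function are known to be eventually periodic ([3], [7]). We need an effective version for several predicates and arbitrary cardinals, and we prove it in full.

### 4.1 One unary function

**Definition 4.1 (Simple conditions).** The *pattern* of a tuple $\vec\kappa$ of cardinals specifies which entries are infinite and how the infinite entries compare. A *simple condition* on $\vec\kappa$ is given by assigning to each pattern a formula of Presburger arithmetic in the finite entries.

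Simple conditions are effectively closed under Boolean operations. Every pattern is realized, so their satisfiability is decidable. So is their satisfiability by finite cardinals.

**Lemma 4.2.** *Let $\theta(\vec\kappa,\vec\lambda)$ be a positive Boolean combination of linear equations with coefficients in $\mathbb N$ and of inequalities $\lambda_i\ge j$ with $j\in\mathbb N$. Suppose that, over the cardinals, $\theta$ implies $\lambda_i\le\sum\vec\kappa$ for all $i$. Then $\exists\vec\lambda\,\theta$ is effectively equivalent to a simple condition.*

*Proof.* In a solution, replace each infinite $\lambda_i$ by the least entry of $\vec\kappa$ which is at least $\lambda_i$. This operation fixes $\vec\kappa$ and all finite cardinals, and it commutes with finite sums. So it yields another solution.

We may thus distinguish finitely many cases, according to the pattern of $\vec\kappa$ and to whether each $\lambda_i$ is finite or equals a specified infinite entry of $\vec\kappa$. In each case, an atom with an infinite summand is decided by the pattern. The other atoms belong to Presburger arithmetic. ∎

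The next lemma is a variant of the quantifier elimination of Durand and Olive [4]. A *counting definition* introduces a predicate $R(x)$ with one of the meanings

- "$x$ has at least $k$ preimages under $g$ which satisfy $\theta$", or
- "at least $k$ elements satisfy $\theta$",

where $\theta$ is a quantifier-free formula in one variable which uses only earlier symbols.

**Lemma 4.3.** *Every first order formula with one unary function $g$ and unary predicates is effectively equivalent to a quantifier-free one, after finitely many counting definitions. For sentences we allow a dummy free variable.*

*Proof.* It suffices to eliminate $\exists y$ in front of a quantifier-free formula. Call an atom *mixed* if it has the form $g^i(y)=t$, where $y$ does not occur in $t$. We use induction on the largest exponent $i$ of a mixed atom. We may assume that the formula is a conjunction of literals.

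If some literal is $y=t$, with $y$ not in $t$, substitute $t$ for $y$. Otherwise write the conjunction as
$$\theta(y)\wedge\bigwedge_j y\ne t_j\wedge\chi(g(y)),$$
where $\theta$ collects the literals whose only variable is $y$.

If $g(y)$ does not occur in $\chi$, we need only say that $\chi$ holds and that $\theta$ has more solutions than there are distinct $t_j$ satisfying it. Counting definitions make this quantifier-free.

Otherwise the formula is equivalent to $\exists y'(\chi(y')\wedge\rho(y'))$. Here $\rho$ says that $y'$ has more preimages satisfying $\theta$ than there are distinct $t_j$ with $\theta(t_j)$ and $g(t_j)=y'$. Counting definitions make $\rho$ quantifier-free, with mixed atoms of exponent $0$ only. The largest exponent has thus decreased. ∎

The *sizes* of a structure with $r$ unary predicates are the cardinalities of the $2^r$ regions into which the predicates divide its domain.

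**Proposition 4.4.** *From a first order sentence with one unary function and unary predicates, one can compute a simple condition which describes the sizes of its models.*

*Proof.* By Lemma 4.3, we may replace the sentence by a list of counting definitions and a requirement $\forall x\,\theta_0(x)$, with $\theta_0$ quantifier-free. Let $m\ge2$ bound all the exponents and thresholds in them.

*Removing equalities.* Call a labelling $\ell:M\to\{0,\dots,2m\}$ *faithful* if $\ell(g^kx)=\ell(x)$ implies $g^kx=x$, for $1\le k\le m$. Such a labelling always exists. Indeed, join each $x$ to those of $gx,\dots,g^mx$ which differ from it. Every finite subgraph has a vertex of degree at most $2m$, so the graph is $(2m+1)$-colourable by compactness.

Replace each atom $g^iy=g^jy$ in our requirements by $\ell(g^iy)=\ell(g^jy)$, and call the result $\Theta$. For faithful labellings this changes nothing.

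*Colours and profiles.* Let $\tau(x)$ consist of the label of $x$ and the predicates true of it. The *colour* of $x$ is $(\tau(x),\tau(gx),\dots,\tau(g^mx))$. Its *profile* gives, for each colour, the number of preimages of $x$ with that colour, truncated at $m$.

The truth of $\Theta$ depends only on which pairs of a colour and a profile occur, and on the sizes of the colour classes truncated at $m$. Moreover, an arbitrary assignment of colours arises from its first components exactly when every preimage of an element of colour $(\tau_0,\dots,\tau_m)$ has a colour $(\tau,\tau_0,\dots,\tau_{m-1})$. This too is a condition on colours and profiles.

*Short cycles.* Call a colour $c=(\tau_0,\dots,\tau_m)$ *cyclic* if the label of $\tau_0$ recurs in it, say first at $\tau_k$. Under a faithful labelling, the elements of colour $c$ lie on cycles of length exactly $k$. Hence the following hold.

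- (a) If $c$ occurs, then it is $k$-periodic and its first $k$ labels are distinct.
- (b) If $c$ has the form in (a), then $g$ maps the class of $c$ bijectively onto the class of $c^+=(\tau_1,\dots,\tau_m,\tau_{m+1-k})$.

Condition (b) says that elements of colour $c^+$ have one preimage of colour $c$ and that other elements have none. So (a) and (b) are conditions on colours and profiles.

Conversely, suppose that (a) and (b) hold. Each orbit $c,c^+,c^{++},\dots$ consists of $k$ distinct colours. Replace $g$ on the last class of each orbit by the inverse of the composite of the other $k-1$ bijections. No colour or profile changes, and $g^k$ becomes the identity on these classes. The labelling is now faithful, since by (a) the label of $\tau_0$ recurs only at multiples of $k$. We may therefore require (a) and (b) in place of faithfulness.

*Counting.* Let $\lambda_{c,p}$ stand for the number of elements with colour $c$ and profile $p$, and let $\lambda_c=\sum_p\lambda_{c,p}$. A function with these numbers exists exactly when, for each colour $d$,
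$$\lambda_d=\sum_{c,p}p(d)\lambda_{c,p}+\varepsilon_d$$
for some cardinal $\varepsilon_d$, where either $\varepsilon_d=0$ or $\lambda_{c,p}\geq1$ for some $c,p$ with $p(d)=m$.

Necessity is clear. For sufficiency, give each element its $p(d)$ preimages of colour $d$, and send the surplus to one element with $p(d)=m$.

The sizes are sums of the $\lambda_c$. All the earlier conditions are positive Boolean combinations of statements $\lambda=j$ and $\lambda\ge j$. Lemma 4.2 now applies. ∎

### 4.2 Decidability

**Theorem 4.5.** *In monadic vocabularies, satisfiability and finite satisfiability are decidable for first order logic extended by all the prefixes whose blocks are thin.*

*Proof.* Treat constants as free variables. We show by induction that every formula is effectively equivalent to a Boolean combination of atomic formulas and simple conditions on the sizes. By Proposition 3.4, we need only consider $B\phi$ for a thin block $B$. This includes the case of $\exists$.

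Distinguish cases according to the truth values of the simple conditions in $\phi$. We may then assume that $\phi$ is quantifier-free. By (1), $B\phi$ has the form $\exists g\,\psi(\vec a)$, with $\psi$ first order.

In a monadic structure, tuples of the same atomic type are related by an automorphism. So the formula is equivalent to
$$\bigvee_\alpha\Big(\alpha(\vec a)\wedge\exists g\,\exists\vec b\,\big(\alpha(\vec b)\wedge\psi(\vec b)\big)\Big),$$
where $\alpha$ ranges over the complete atomic types. By Proposition 4.4, each second conjunct is a simple condition.

In particular, the existential closure of any formula is effectively equivalent to a simple condition. We can test whether this has a nonzero solution, and whether it has a finite nonzero solution. ∎

## 5 Undecidability in the empty vocabulary

### 5.1 Marks, points and flags

Each of our sentences begins by existentially quantifying finitely many distinct elements, called *marks*. All other elements are *points*. One mark is written $\bot$. The sentence may also name some points, and it then applies the Henkin prefix once. As in [15], the instance being encoded affects only the first order parameters and the matrix, so the Henkin prefix stays fixed.

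Unless we say otherwise, variables in our conditions range over points. In the models that we construct, unspecified values are $\bot$.

A matrix sees each Skolem function at one argument. Nested terms are harmless. For example, if $t,h,g$ depend on $x,y,z$ respectively, then $g(h(x))=t(x)$ is expressed by
$$(y=x\wedge z=h(y))\to g(z)=t(x).$$

Suppose now that some functions, say $g$ and $h$, depend on $z$ alone, and that no other function depends on $z$. Call $(z,g(z),h(z))$ the *record* of $z$. The records form a team. For given values of the other variables, the matrix can state any conjunction of

- *exclusions*, which say that no record has a given quantifier-free property;
- *inclusions*, such as $g(a)=b$, which are obtained by excluding all conflicting records of $a$.

To state a disjunction of such conjunctions, we let the value of another existential variable serve as a *flag* which tells which disjunct is claimed.

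### 5.2 Products

We first use Cartesian products to express multiplication.

**Definition 5.1 (Product systems).** A *product system* consists of a finite set of colours, some of which are *units*, and a set of triples $(\lambda,\mu,\nu)$ of colours with $\lambda\neq\nu$. No two triples have the same first entry. Each non-unit is the last entry of exactly one triple, and no unit is a last entry.

A *solution* is a map $n$ from the colours to $\mathbb N$ which is $1$ on the units and satisfies $n(\nu)=n(\lambda)n(\mu)$ for every triple. Its *weight* is the sum of its values on the non-units.

**Lemma 5.2.** *Let $Q$ be $Q_1$ or $Q_2$. From a product system one can compute $k_0$ and, for each $k\ge k_0$, an $L(Q)$ sentence in the empty vocabulary whose finite models have exactly the cardinalities $k+2W$, where $W$ ranges over the weights of solutions.*

*Proof.* The colours will be among the marks. We can increase $k$ by adding unused marks, so it suffices to make the number of points equal to the number of units plus $2W$.

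*The prefix $Q_1$.* We have functions $g(z)$, $h(z)$ and $w(x,y)$. Call a point $z$ a *node* if $h(z)$ is a colour, and a *pair* if $g(z)$ and $h(z)$ are points. A node $z$ is a *tag* of a point $x$ if $g(z)=x$. We use further marks $(\nu,1)$ and $(\nu,2)$ for each non-unit $\nu$, and require the following.

1. Every point is a node or a pair. For a node $z$, the value $g(z)$ is a point exactly when its colour is not a unit. Each unit is the colour of exactly one node, which is a named point.
2. Either $w(x,\bot)$ is a mark and $x$ is a node with no tag; or $w(x,\bot)$ is a point, $x$ is a pair, and $w(x,\bot)$ is its only tag.
3. For each triple $(\lambda,\mu,\nu)$, either $w(x,(\nu,1))$ is a mark and $x$ has no tag of colour $\nu$; or it is a node of colour $\lambda$ and equals $g(x)$. The same holds for $w(x,(\nu,2))$, with $\mu$ and $h(x)$.
4. For points $x,y$, one of the following holds for $w=w(x,y)$:
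   - $w=\bot$, and $h(x)$ is not the first entry of a triple;
   - $w=\lambda$ for a triple $(\lambda,\mu,\nu)$, $h(x)=\lambda$ and $h(y)\ne\mu$;
   - $w$ is a point, and it is the only point $z$ with $g(z)=x$ and $h(z)=y$.

These conditions have the form described in Subsection 5.1. The last one resembles the translation of independence recalled in Subsection 2.2.

In a finite model, let $n$ count the nodes of each colour. By 1 and 2, $g$ is a bijection from the nodes of non-unit colour to the pairs. By 3, a pair tagged with $\nu$ has components of colours $\lambda$ and $\mu$. By 4, any two nodes of colours $\lambda$ and $\mu$ are the components of exactly one pair. Its tag has colour $\nu$, since $\lambda$ determines the triple. So $n$ is a solution, and the number of points is as required.

Conversely, given a solution, take $n(\gamma)$ nodes of each colour $\gamma$, add the required pairs, and match these with their tags. Suitable values of $w$ can then be read off from 2–4.

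*The prefix $Q_2$.* We have functions $g(z)$, $a(x,z)$ and $b(x,y)$. Let $Z_x$ be the set of points $z$ for which $a(x,z)$ is a point. Let $Y_x$ be the set of points $y$ for which $b(x,y)$ is a point. We require the following.

1. The value $g(z)$ is a colour or a point. Each unit is the value of $g$ at exactly one point, which is named.
2. If $x$ is a point or a non-unit colour, then $a(x,z)=y\leftrightarrow b(x,y)=z$ for all points $y,z$.
3. If $x$ is a point, then:
   - $b(x,\bot)=g(x)$;
   - $y\in Y_x$ if and only if $g(y)=x$;
   - $z\in Z_x$ if and only if $b(x,\bot)=\lambda$ and $g(z)=\mu$ for some triple $(\lambda,\mu,\nu)$.
4. For each triple $(\lambda,\mu,\nu)$:
   - $b(\nu,y)=\lambda$ if and only if $g(y)=\lambda$;
   - $y\in Y_\nu$ if and only if $g(y)=\nu$;
   - $z\in Z_\nu$ if and only if $g(z)$ is a point and $b(\nu,g(z))=\lambda$.

Each clause involves a single value of each of $x,y,z$, so it can be written in the matrix.

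In a finite model, put $n(\gamma)=|g^{-1}(\gamma)|$, counting points only. By 2, $|Z_x|=|Y_x|$. By 3, a point $x$ with $g(x)=\lambda$ has $n(\mu)$ preimages, where $(\lambda,\mu,\nu)$ is the corresponding triple, and all other points have none. By 4, $n(\lambda)n(\mu)=n(\nu)$. So $n$ is a solution, and the number of points is as required.

Conversely, a solution determines such a function $g$. For each $x$ in 2, choose $a(x,\cdot)$ and $b(x,\cdot)$ to be mutually inverse bijections between the prescribed sets. Give $b$ the additional values required by 3 and 4. There is no conflict, because $\lambda\neq\nu$. ∎

**Proposition 5.3.** *Finite satisfiability in the empty vocabulary is undecidable for $L(Q_1)$ and for $L(Q_2)$.*

*Proof.* By Matiyasevich's theorem [11], it is undecidable whether $P_1(\vec x)=P_2(\vec x)$ has a solution in positive integers, for nonzero polynomials $P_1,P_2$ with coefficients in $\mathbb N$. The map $(a,b)\mapsto(a+b)^2+a$ is injective on $\mathbb N^2$. So a solution exists exactly when
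$$p_1=(P_1+P_2)^2+P_1\qquad\text{and}\qquad p_2=4y^2+y$$
take a common value. Replace each variable $x$ by $x+1$. The variables now range over $\mathbb N$, and the set of monomials of each $p_i$ is closed under divisors.

We build a product system for each $p_i$. Below, $u$ denotes a fresh unit at each use. For every variable $x$, take a colour $[x]$ and the triple $(u,[x],[x])$, which leaves its value free. A *copy* of a colour $\gamma$ is a fresh colour $\gamma'$ with the triple $(u,\gamma,\gamma')$. For every monomial $m$ of $p_i$ of degree at least two, choose a factorization $m=xm'$. Take a colour $[m]$ and the triple $(x',[m'],[m])$, where $x'$ is a fresh copy of $[x]$.

The weight is then a polynomial whose monomials are nonconstant monomials of $p_i$. Choose an integer $C\geq1$ bounding the coefficients of both weights, and add copies until the weights are $C(p_i-p_i(\vec0))$.

Apply Lemma 5.2 with $k_i=k+2Cp_i(\vec0)$, for $k$ large. The finite models of the $i$-th sentence have as cardinalities the values of $k+2Cp_i$. So the conjunction of the two sentences has a finite model exactly when $p_1$ and $p_2$ take a common value. ∎

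### 5.3 Grids

A *domino system* is a finite set of tiles with a horizontal and a vertical compatibility relation, $H$ and $V$. We use the following form of the domino theorem.

**Theorem 5.4 ([6]; see also [2]).** *The domino systems which tile the plane periodically in both directions are recursively inseparable from those which do not tile $\mathbb N^2$.*

**Proposition 5.5.** *Finite satisfiability in the empty vocabulary is undecidable for $L(Q_3)$ and for $L(Q_4)$.*

*Proof.* With either prefix, the matrix can force all the Skolem functions to be one binary function $F$, by comparing them at equal arguments. It can then state any universal condition on two entries of the form $F(a,b),F(b,c)$ or of the form $F(a,c),F(b,c)$.

Fix a domino system. A *decorated tile* is a tile together with a *parity* in $\mathbb Z_2^2$. Associate the vectors $(1,0),(0,1),(1,1)$ with the symbols $e,n,d$. The marks are $\bot,e,n,d,t$, the decorated tiles, and the *legal triples*. A triple $(\delta,\theta,\theta')$, with $\delta\in\{e,n,d\}$ and decorated tiles $\theta,\theta'$, is legal if

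- the parities of $\theta$ and $\theta'$ differ by the vector of $\delta$;
- their tiles are related by $H$ if $\delta=e$, and by $V$ if $\delta=n$.

Write $\delta x$ for $F(\delta,x)$, and $tx$ for $F(t,x)$. We require that a point $o$ exists, and that:

1. For $\delta\in\{e,n,d\}$, the element $\delta x$ is a point, and $y=\delta x$ holds exactly when $F(y,x)$ is a legal triple beginning with $\delta$.
2. If $F(y,x)=(\delta,\theta,\theta')$, then $tx=\theta$ and $ty=\theta'$.
3. If $y=ex$ or $y=nx$, then $F(x,y)$ is a point.
4. If $F(x,y)$ is a point $z$, then $z=dx$, and $F(z,y)$ is a legal triple beginning with $e$ or $n$.

Each of these is a conjunction of conditions of the permitted form.

A periodic tiling gives a model whose points form a torus $\mathbb Z_p^2$, where $p\geq4$ is an even period. Let $e,n,d$ act as the translations, and let $tx$ be the tile and parity at $x$. Define $F(\delta x,x)$ as 1 and 2 require, and put $F(x,ex)=F(x,nx)=dx$.

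Conversely, in any model, 1, 3 and 4 show that $dx$ is $e(ex)$ or $n(ex)$. The parities rule out the former. In the same way $dx=e(nx)$. So $e$ and $n$ commute, and the tiles at the points $e^in^jo$ tile $\mathbb N^2$. The result follows from Theorem 5.4. ∎

### 5.4 A sequence which reads itself

For the three remaining prefixes we build a sequence in which position $n$ has access to position $\lfloor n/K\rfloor$. That successor and doubling together lead to undecidability goes back to R. M. Robinson [13]. We need a version in which the two positions interact only through one exclusion.

**Definition 5.6 (Cell systems).** A *cell system* consists of a finite set of cells, an initial cell $c_0$, a successor relation, a set of final cells, and two sets of cells $A$ and $B$. Neither $c_0$ nor any successor of $c_0$ belongs to $A$.

A *$K$-run* is a sequence $c_0,c_1,\dots$ in which each cell is a successor of the previous one, and in which
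$$c_n\in A\ \Rightarrow\ c_{\lfloor n/K\rfloor}\notin B.\tag{2}$$
It ends at its first final cell if it has one, and is infinite otherwise.

**Lemma 5.7.** *For $K\geq2$, the cell systems with a finite $K$-run are recursively inseparable from those with no $K$-run.*

*Proof.* Consider deterministic machines with a finite control and a queue, which initially holds one symbol. Each step removes a symbol and appends one or two. Such machines simulate Turing machines, by rotating the configuration through the queue and lengthening it once per rotation. So the machines which accept are recursively inseparable from those which reject.

Fix a machine. Number its symbols, together with a new blank, as $0,\dots,L-1$. We lay out its computation in a sequence $b_0,b_1,\dots$ as follows. The symbol $b_1$ is the initial content of the queue, and the other $b_j$ with $j<K$ are blank. Then, for $j=1,2,\dots$ in turn:

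- if $b_j$ is blank, so are $b_{Kj},\dots,b_{Kj+K-1}$;
- otherwise the machine makes a step on $b_j$, and these $K$ places receive its output, padded with blanks.

The nonblank symbols are processed in the order in which they are written, so this is the computation of the machine.

The cells are the states of a finite automaton which works in *stretches* of $KL$ positions. In stretch $0$ it holds $b_0,\dots,b_{K-1}$. In stretch $j\ge1$ it holds a guess $p_j$ for $b_j$. It also holds the control state and the symbols $b_{Kj},\dots,b_{Kj+K-1}$ computed from that guess. For $0\le r<KL$, the cell at position $KLj+r$ belongs

- to $A$, if $j\ge1$ and $p_j=\lfloor r/K\rfloor$;
- to $B$, if $b_{Kj+\lfloor r/L\rfloor}\ne r\bmod L$.

The last cell of a stretch is final if the machine has accepted. It has no successor if the machine has rejected.

The cell at position $Lj+i$, for $i<L$, belongs to $B$ exactly when $b_j\ne i$. So (2) holds throughout stretch $j\geq1$ exactly when $p_j=b_j$. An accepting machine therefore gives a finite run, and a rejecting machine gives no run. ∎

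In each of the next three proofs we fix a cell system and write a sentence with a named point $o$. A finite run $c_0,\dots,c_N$ will give a finite model, and any model will give a run. By Lemma 5.7, this is enough.

**Proposition 5.8.** *Finite satisfiability in the empty vocabulary is undecidable for $L(Q_5)$.*

*Proof.* Let $K=2$. We have functions $g(z),h(z)$, and values $w_1,w_2,w_3$ depending on $x$. The marks are $\bot$, the cells, and the pairs of cells. For every point $x$ we require one of the following. The values of $x$ and $w_3$ determine which one is claimed.

1. $x=o$. Then $w_1$ is a point, $h(o)=c_0$, $g(o)=w_1$ and $h(w_1)=o$. No $z$ has $g(z)=o$.
2. $x\neq o$, and $w_3$ is a point. Then $w_1,w_2$ are points, $h(x)$ is a cell, $g(x)=w_1$ and $h(w_1)=w_3=g(w_2)$. Every $z$ with $g(z)=x$ has $h(z)=w_2$.
3. $x\ne o$, and $w_3$ is a pair $(c,c')$. Then:
   - $w_2$ is a point, and $h(x)=w_2$;
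   - every $z$ with $g(z)=x$ has $h(z)=c$;
   - if $c\in A$, then every $z$ with $z=w_2$ or $g(z)=w_2$ has $h(z)\notin B$;
   - if $c$ is not final, then $c'$ is a successor of $c$, $w_1$ is a point, $g(x)=w_1$ and $h(w_1)=c'$.

Given a finite run, take points $o=p_0,\dots,p_{2N+1}$, and put
$$g(p_i)=p_{i+1}\ \ (i\le 2N),\qquad h(p_{2n})=c_n,\qquad h(p_{2n+1})=p_n.\tag{3}$$
Alternative 1 holds at $p_0$. Alternative 2 holds at $p_{2n}$ for $n\geq1$, with the values $p_{2n+1},p_{n-1},p_n$. Alternative 3 holds at $p_{2n+1}$, with $w_2=p_n$ and $c=c_n$.

Conversely, in a model put $p_i=g^i(o)$. We obtain cells $c_n$ satisfying the last two equations of (3) by induction. The case $n=0$ is alternative 1.

Suppose that the equations hold up to $n$. The point $p_{2n+1}$ differs from $o$, and its $h$-value is a point. So it satisfies alternative 3, with $c=c_n$ and $w_2=p_n$. Taking $z=p_{2\lfloor n/2\rfloor}$ gives (2).

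If $c_n$ is not final, then $p_{2n+2}$ is a point whose $h$-value is a successor $c_{n+1}$ of $c_n$. This point must satisfy alternative 2, with $w_2=p_n$. Hence $h(p_{2n+3})=p_{n+1}$. ∎

**Proposition 5.9.** *Finite satisfiability in the empty vocabulary is undecidable for $L(Q_6)$.*

*Proof.* Let $K=3$. We have functions $s,t$ of one variable, and functions $g$ and $h$ of the other two. The marks are $\bot$ and, for each cell $c$, the symbols $c$, $\hat c$, $(c,0)$, $(c,1)$ and $(c,2)$. We require the following.

1. $s(o)=(c_0,0)$ and $t(o)=o$.
2. If $s(x)=(c,0)$, then $t(x),g(x),h(x)$ are points, $g(h(x))=t(x)$ and $h(g(x))=t(x)$.
3. If $s(x)=(c,1)$, then $t(x),g(x),h(x)$ are points, $h(t(x))=g(x)$, $g(t(x))=\hat c$ and $g(h(x))=c$.
4. If $s(x)=(c,2)$, then:
   - $g(x)=c$;
   - $t(x)=g(y)$ whenever $h(y)=x$ and $g(y)$ is a point;
   - if $c$ is not final, then $h(x)$ is a point and $g(h(x))=t(x)$.
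5. If $h(y)=x$, then $s(x)$ has the form $(d,i)$. Moreover:
   - if $g(y)$ is a point, then $i\neq0$;
   - if $g(y)$ is a cell $c$, then $i=0$ and $d$ is a successor of $c$;
   - if $g(y)=\hat c$ with $c\in A$, then $d\notin B$.
6. If $s(x)=(c,0)$, $h(y)=t(x)$ and $g(y)=\hat d$, then $c=d$.

Each conjunct mentions $s$ and $t$ at one common argument, $g$ at one argument, and $h$ at one argument.

Given a finite run, take an $h$-path $o=p_0,\dots,p_{3N+2}$ and further points $e_0,\dots,e_N$, with $h(e_n)=p_n$. Define the other values by the following table, where $p_{-1}$ means $e_0$.

| | $p_{3n}$ | $p_{3n+1}$ | $p_{3n+2}$ | $e_n$ |
|---|---|---|---|---|
| $s$ | $(c_n,0)$ | $(c_n,1)$ | $(c_n,2)$ | $\bot$ |
| $t$ | $p_n$ | $e_n$ | $p_n$ | $\bot$ |
| $g$ | $p_{n-1}$ | $p_n$ | $c_n$ | $\hat c_n$ |

The last clause of 5 holds by (2). The other conditions can be read off the table.

Conversely, in a model put $p_i=h^i(o)$. Suppose that $s$ has the tabulated values on $p_0,\dots,p_{3n}$, and that $t(p_{3n})=p_n$. For $n=0$ this is condition 1.

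By 2, $g(p_{3n})$ is a point and $g(p_{3n+1})=p_n$. So 5 and 4 force $s(p_{3n+1})=(d,1)$ for some $d$. By 3, the point $e=t(p_{3n+1})$ has $h(e)=p_n$ and $g(e)=\hat d$. Now 6 gives $d=c_n$, and 5 applied to $y=e$ gives (2).

By 3 again, $g(p_{3n+2})=c_n$. Conditions 2–5 then force $s(p_{3n+2})=(c_n,2)$ and $t(p_{3n+2})=p_n$.

If $c_n$ is not final, then 4 gives $g(p_{3n+3})=p_n$. By 5, $s(p_{3n+3})=(c_{n+1},0)$ for a successor $c_{n+1}$ of $c_n$. By 2, $t(p_{3n+3})=h(p_n)=p_{n+1}$. This completes the induction. ∎

**Proposition 5.10.** *Finite satisfiability in the empty vocabulary is undecidable for $L(Q_7)$.*

*Proof.* Let $K=3$. We have functions $f(x)$, $g(y)$, $w(x,y)$ and $h(z)$. The marks are $\bot$ and the pairs $(c,i)$, with $c$ a cell and $i<3$. A *predecessor* of $x$ is a point $z$ with $h(z)=x$. The first five conditions do not use $w$.

1. $f(o)=(c_0,0)$ and $g(o)=o$.
2. If $f(x)=(c,0)$, then $g(x),h(x)$ are points and $g(h(x))=(c,1)$.
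3. If $g(y)=(c,1)$, then $f(y),h(y)$ are points and $f(h(y))=(c,2)$.
4. If $f(x)=(c,2)$, then $h(x)$ is a point unless $c$ is final. If $f(x)=(c,2)$ with $c\in A$, then $g(x)$ is a point with no predecessor.
5. If $h(y)=x$, and $f(x),g(y)$ are points, then $f(x)=g(y)$.

The last three use $w$ on disjoint sets of arguments. We write $w$ for $w(x,y)$.

6. If $f(x)$ and $g(y)$ are points, then one of the following holds:
   - $w$ is a mark, $h(x)\ne y$ and $h(f(x))=g(y)$;
   - $w$ is a point, $h(x)=w$ and $h(w)\ne y$; and if $w=y$, then $h(g(y))=f(x)$.
7. If $g(y)=(c,1)$ with $c$ not final, then $w$ is a point and $h(y)=w$. Moreover, $h(w)\neq x$ unless $f(x)=(d,0)$ for a successor $d$ of $c$.
8. If $f(x)=(c,i)$ with $c\in B$, then $x$ has no predecessor other than $w(x,\bot)$. If $g(y)=(c,i)$ with $c\in B$, then $y$ has no predecessor other than $w(\bot,y)$.

Once $x,y,f(x),g(y)$ and $w$ are given, these are inclusions and exclusions on the records of $h$.

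Given a finite run, take an $h$-path $o=p_0,\dots,p_{3N+2}$. For each $n$ with $c_n\in A$, add a point $e_n$ with $h(e_n)=p_n$. Put:

| | $p_{3n}$ | $p_{3n+1}$ | $p_{3n+2}$ |
|---|---|---|---|
| $f$ | $(c_n,0)$ | $p_n$ | $(c_n,2)$ |
| $g$ | $p_n$ | $(c_n,1)$ | $e_n$ if $c_n\in A$, and $\bot$ otherwise |

In 6, use the first alternative when $y=h(h(x))$, and the second otherwise. Condition 8 holds by (2). The rest can be read off the table.

Conversely, in a model put $p_i=h^i(o)$. Suppose that $p_0,\dots,p_{3n}$ carry the tabulated marks $(c_k,i)$, and that $g(p_{3n})=p_n$. By 2, 3 and 5,
$$g(p_{3n+1})=(c_n,1),\qquad f(p_{3n+1})=p_n,\qquad f(p_{3n+2})=(c_n,2).$$

Suppose that $c_n\in A$, so that $n\ge2$. By 4, $e=g(p_{3n+2})$ is a point with no predecessor. Hence $e\ne p_{n-1}$. At $(p_{3n+1},p_{3n+2})$ only the second alternative of 6 is possible, and it gives $h(e)=p_n$. Thus $p_n$ has two predecessors, and 8 yields (2).

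If $c_n$ is not final, then 4 and 7 give $f(p_{3n+3})=(c_{n+1},0)$ for a successor $c_{n+1}$ of $c_n$. By 2, $g(p_{3n+3})$ is a point. At $(p_{3n+1},p_{3n+3})$ only the first alternative of 6 is possible, and it gives $g(p_{3n+3})=p_{n+1}$. This completes the induction. ∎

## 6 One unary predicate

The two blocks left over by Theorem 3.5 can describe a strip whose borders carry marks. With one predicate, we can send bits from each border to the other, with a delay determined by the width of the strip.

**Theorem 6.1.** *Finite satisfiability is undecidable for $L(\mathsf H_3)$ and for $L(\mathsf E_2)$ in the vocabulary with one unary predicate $P$.*

*Proof.* We reduce from Theorem 5.4.

*Separating the rows.* Given a domino system, form a new one whose tiles are the pairs $(\sigma,\rho)$ of old tiles and a separator $\#$. Horizontally:

- $(\sigma,\rho)$ may be followed by $(\sigma',\rho)$, if $\sigma$ may be followed by $\sigma'$;
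- $(\sigma,\rho)$ may be followed by $\#$, if $\sigma$ may be followed by $\rho$;
- $\#$ may be followed by any $(\rho,\rho)$.

Vertically, $\#$ matches only itself, and pairs match as their first entries do. From now on, $H$ and $V$ denote the new relations.

If the new system tiles $\mathbb N^2$, so does the old one. Indeed, the separators fill whole columns. Either some quadrant contains none, or the strip between two consecutive separator columns can be repeated horizontally.

*Colours.* Number the new tiles $1,\dots,k$, and fix an odd $L\ge k+4$. The *code* of a tile $\sigma$ is the binary word of length $L$ with ones exactly at the places $0$, $1$ and $\sigma+2$. In a concatenation of codes, the factor $11$ occurs exactly at the beginnings of the codes.

A *colour* is a triple $\gamma=(\sigma,\tau,j)$, with $(\sigma,\tau)\in V$ and $0\le j<L$. Let $\mathrm{in}(\gamma)$ and $\mathrm{out}(\gamma)$ be the $j$-th bits of the codes of $\sigma$ and $\tau$. If $j<L-1$, the only successor of $\gamma$ is $(\sigma,\tau,j+1)$. If $j=L-1$, its successors are the colours $(\sigma',\tau',0)$ with $(\tau,\tau')\in H$.

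*The sentence.* The marks are $\bot$ and the colours. We name a point $o$, regard $P$ as a bit, and require the following of unary functions $f,g,h$.

1. $h(x)$ is a point, and $g(x)=f(h(x))$.
2. If $f(x)$ is a point, then $g(f(x))=h(x)$.
3. If $f(x)$ is a mark, then it is a colour $\gamma$, the value $g(h(x))$ is a successor of $\gamma$, $P(x)=\mathrm{out}(\gamma)$ and $P(h(x))=\mathrm{in}(\gamma)$.
4. If $g(x)$ is a point, then $P(x)=P(h(g(x)))$.
5. $g(o)$ is a mark, and $f(o)$ is a point.

Each condition mentions each function at no more than one argument, so $\mathsf H_3$ suffices. Each also mentions only the pair $(f,h)$ at one argument and the pair $(g,h)$ at one argument. So $\mathsf E_2$ suffices too, with a clause identifying the two copies of $h$.

*From a finite model to a tiling.* A *row* is a sequence of points $y_0,\dots,y_m$ such that $f(y_i)=y_{i+1}$ for $i<m$, and $g(y_0)$ and $f(y_m)$ are marks. By 1 and 2,
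$$f(h(f(x)))=h(x)\quad\text{whenever } f(x)\text{ is a point.}\tag{4}$$

Put $y_0=o$, and $y_{i+1}=f(y_i)$ for as long as this is a point. By (4), 1 and 5, iterating $f$ from $h(y_i)$ first reaches a mark after exactly $i+1$ steps. So the $y_i$ are distinct. Since the model is finite, they form a row $y_0,\dots,y_m$, and $m\ge1$.

By (4), 1 and 3, the image of a row under $h$, read backwards, is again a row. Therefore
$$\alpha_n=f(h^{2n}y_m),\qquad\beta_n=f(h^{2n+1}y_0)$$
are colours. By 1 and 3, each colour in either sequence is a successor of the previous one.

In any row $z_0,\dots,z_m$ we have $g(z_i)=h(z_{i-1})$ for $i\geq1$. So 4 gives $P(z_i)=P(h^2z_{i-1})$, and by iteration $P(z_m)=P(h^{2m}z_0)$. Together with 3, this gives
$$\mathrm{out}(\alpha_n)=\mathrm{in}(\beta_{n+m-1}),\qquad \mathrm{out}(\beta_n)=\mathrm{in}(\alpha_{n+m}).\tag{5}$$

Choose $n$ such that $\alpha_n$ has third entry $0$. From position $n$ on, the output bits of $\alpha$ spell the codes of an infinite horizontally compatible sequence of tiles. By (5) and the property of the factor $11$, the colour $\beta_{n+m-1}$ has third entry $0$, and the same tiles are the input tiles of $\beta$ from there on. The corresponding output tiles of $\beta$ form a second horizontally compatible sequence, which fits on top of the first.

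These are in turn the input tiles of $\alpha$ from position $n+2m-1$ on. Continuing in this way, we tile $\mathbb N^2$.

*From a periodic tiling to a finite model.* Suppose that the old system has a periodic tiling, with an even period $p$. Write one period of each of its rows as
$$\#,(\sigma_1,\sigma_1),\dots,(\sigma_p,\sigma_1).$$
Concatenate the even rows into a sequence $(a_i)_{i\in\mathbb Z}$, and the odd rows into a sequence $(b_i)_{i\in\mathbb Z}$. Both are periodic and horizontally compatible. We can index them so that $(a_i,b_i)\in V$ and $(b_{i-p-1},a_i)\in V$.

Define $m$ by $2m-1=L(p+1)$. For $0\le j<L$, put
$$\alpha_{Li+j}=(b_{i-p-1},a_i,j),\qquad\beta_{Li+j+m-1}=(a_i,b_i,j).$$
These sequences respect the successor relation, satisfy (5) for all $n\in\mathbb Z$, and have a common period $q$.

Take $\mathbb Z_{2q}\times\{0,\dots,m\}$ as the set of points. Put $o=(0,0)$, $h(t,i)=(t+1,i)$ and $g=f\circ h$, where
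$$f(2n,i)=\begin{cases}(2n,i+1)&\text{if } i<m,\\ \alpha_n&\text{if } i=m,\end{cases}\qquad f(2n+1,i)=\begin{cases}(2n+1,i-1)&\text{if } i>0,\\ \beta_n&\text{if } i=0.\end{cases}$$
Finally, put $P(2n,i)=\mathrm{out}(\alpha_{n-m+i})$ and $P(2n+1,i)=\mathrm{out}(\beta_{n-i})$.

Conditions 1, 2 and 5 hold by construction, and 3 follows from (5). Where $g$ gives a point, $h\circ g$ sends $(2n,i)$ to $(2n+2,i-1)$ and $(2n+1,i)$ to $(2n+3,i+1)$. So 4 holds as well. ∎

## 7 The classification

We can now put the results together.

**Theorem 7.1.** *Let $Q$ be a Henkin prefix. The following hold for both satisfiability and finite satisfiability of $L(Q)$.*

1. *In a monadic vocabulary with at least one predicate, the problem is decidable if and only if every block of $Q$ is thin.*
2. *In the empty vocabulary, the problem is decidable if every block of $Q$ is thin. It is undecidable if some block is neither thin, nor $\mathsf H_3$, nor $\mathsf E_2$.*

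*Proof.* The decidability statements follow from Theorem 4.5.

By Theorem 3.5, a block which is not thin has some $Q_i$ as a minor, or is $\mathsf H_3$ or $\mathsf E_2$. In the first case, finite satisfiability is undecidable in the empty vocabulary, by Propositions 5.3, 5.5, 5.8, 5.9 and 5.10. In the second case it is undecidable with one predicate, by Theorem 6.1. These results transfer to $Q$ by Propositions 3.2 and 3.4.

In both cases $Q$ has $\mathsf H_2$ as a minor. So finiteness is expressible, and satisfiability is undecidable too. ∎

For the two traditional families this gives the following.

**Corollary 7.2.** *Over all models and over finite models:*

1. *with one unary predicate, $L(\mathsf H_n)$ is decidable exactly when $n\le2$, and $L(\mathsf E_n)$ exactly when $n=1$;*
2. *in the empty vocabulary, $L(\mathsf H_n)$ is undecidable for $n\ge4$, and $L(\mathsf E_n)$ for $n\geq3$.*

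Satisfiability in vocabularies which are not monadic is covered by known results. With a symbol of arity at least two, or with two unary functions, first order logic is already undecidable [2]. With one unary function and unary predicates it is decidable [2]. In that case every prefix with two incomparable dependency sets has $\mathsf H_2$ as a minor, and is undecidable by Theorem 2.2. All other prefixes are first order (see also [1]).

Thus the decidability of satisfiability for $L(Q)$ is now determined for every prefix $Q$ and every vocabulary with a predicate or function symbol of positive arity. What remains open is the theory of pure equality with the blocks $\mathsf H_3$ and $\mathsf E_2$. The proof of Theorem 6.1 uses its predicate only to carry bits across the strip, and we do not know whether this can be done without it.
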